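\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathcal T}
\newcommand{\A}{\mathcal A}
\newcommand{\LL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\BV}{\mathrm{BV}}

\title{Distribution-free goodness-of-fit testing for tail copulas\\ from ranks, without smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We test whether the tail dependence structure of an $m$-variate sample belongs to a given parametric family. Can, Einmahl, Khmaladze and Laeven (2015) transformed a semi-parametric empirical process for this problem into one with a standard Wiener limit. Their theorem needs marginal domain of attraction conditions, a smooth positive density and invertible information matrices, and it holds away from the boundary of the domain. We obtain a standard Wiener limit from the ranks, on the whole domain and with none of these conditions. The tail copula need not be differentiable, so max-linear models are included. The transformation loses no local power relative to any test based on the full sample, and it yields consistent tests. It applies as soon as one pair of components is neither tail independent nor completely tail dependent, and we show that this condition is necessary.
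\end{abstract}

\section{Introduction}

Suppose that $X_1,\dots,X_n$ are independent observations from a d.f.\ $F$ on $\mathbb R^m$, $m\ge2$, whose marginals $F_1,\dots,F_m$ are continuous. Put $U_i=(1-F_j(X_{ij}))_{j\le m}$ and
\[
E=[0,\infty]^m\setminus\{(\infty,\dots,\infty)\},\qquad
A_x=\{u\in E: u_j\le x_j\text{ for some }j\}.
\]
The tail dependence of $F$ is described by the \emph{stable tail dependence function}
\begin{equation}\label{ell}
\ell(x)=\lim_{t\to\infty}tP(tU_1\in A_x),\qquad x\in[0,\infty)^m,
\end{equation}
which we assume to exist. For $m=2$ the tail copula is $R(x,y)=x+y-\ell(x,y)$. For general $m$, inclusion--exclusion shows that knowing $\ell$ is the same as knowing the tail copulas of all subvectors. Condition (\ref{ell}) involves only the copula of $F$, and we do not assume that the marginals are in a max-domain of attraction.

\subsection{More on tail dependence}

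We use the following standard facts; see de Haan and Ferreira (2006), Chapter~6. The function $\ell$ is convex, and it is nondecreasing and 1-Lipschitz in each coordinate. It is \emph{homogeneous}, by which we always mean homogeneous of order one, and $\ell(se_j)=s$ for the unit vectors $e_j$. The measures $tP(tU_1\in\cdot)$ converge vaguely on $E$ to a measure $\Lambda$ with Lebesgue marginals, $\Lambda(A_x)=\ell(x)$ and $\Lambda(t\,\cdot)=t\Lambda$.

The tail dependence coefficient of the pair $(i,j)$ is $\chi_{ij}=\Lambda(u_i\le1,u_j\le1)$. We call $\ell$ \emph{nondegenerate} if $0<\chi_{ij}<1$ for at least one pair. In dimension two this excludes exactly two functions, $x+y$ and $x\vee y$.

\subsection{Goodness-of-fit testing}

The null hypothesis is $\ell\in\{\ell_\theta:\theta\in\Theta\}$, with $\Theta\subset\mathbb R^d$ open. The case $d=0$ stands for a simple hypothesis.

The closest earlier work is Can, Einmahl, Khmaladze and Laeven (2015), henceforth CEKL. They standardize each marginal by an estimated location, scale and extreme value index. They then remove the effect of the $3m+d$ estimated parameters by the innovation transform of Khmaladze (1981, 1993). Their Theorems 4.1 and 5.1 give a standard Wiener limit on a cube $[\delta,\tau]^m$, $\delta>0$. This requires a positive smooth density of $R$, bounds on Hardy--Krause variations and invertible partial information matrices. For $m>2$ the result concerns only the tail copula of the full vector.

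Can, Einmahl and Laeven (2024) treat the two-sample problem by a martingale transform as well. Can, Einmahl and Laeven (2020) treat ordinary copulas with parametric marginals, and show that no information is lost for contiguous alternatives supported in an inner cube. The omnibus tests of de Haan, Neves and Peng (2008), B\"ucher and Dette (2013) and Lhaut and Segers (2024) have model-dependent limits. Einmahl, Kiriliouk and Segers (2018) obtain chi-square limits from ranks, by comparing estimates of $\ell$ at finitely many fixed points near which $\ell$ is smooth. To our knowledge, no distribution-free test \emph{process} based on ranks has been available. The difficulty is that ranks replace finitely many marginal parameters by $m$ unknown functions.

We construct such a process $W_n$ and prove the following.
\begin{itemize}
\item $W_n$ converges weakly in $C[0,1]$ to a standard Wiener process, for every $m$ and every nondegenerate $\ell$ (Theorem~\ref{main}). We assume only differentiability in $\theta$, the usual bias condition and a $\sqrt k$-consistent estimator of $\theta$. No tuning sequence has to be adapted to the unknown bias.
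\item Tests based on $W_n$ come arbitrarily close to the local power envelope of all tests (Theorem~\ref{local}), and they detect fixed alternatives (Theorem~\ref{fixed}). The transformation of CEKL, in contrast, removes the difference between $R$ and $\psi R$, $0<\psi<1$.
\item Nondegeneracy cannot be dropped. Also, our limit has one time parameter where that of CEKL has $m$, and for a continuous linear transformation this cannot be avoided in general (Propositions~\ref{degen} and~\ref{sheet}).
\end{itemize}

Section~\ref{s2} treats the rank-based empirical process. Section~\ref{s3} constructs the transformation of its limit, and Section~\ref{s4} applies the empirical version to testing. Section~\ref{s5} discusses the range of validity. All proofs are in Section~\ref{s6}. The results are asymptotic, and we have not studied finite-sample performance.

\section{An estimator for $\ell$ and its asymptotic behavior}\label{s2}

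Let $k=k(n)\to\infty$ with $k/n\to0$. Let $r_{ij}$ be the rank of $X_{ij}$ among $X_{1j},\dots,X_{nj}$, the largest value having rank 1. For $kx\in\{0,\dots,n\}^m$ put
\[
\widehat\ell_n(x)=\frac1k\,\#\{i: r_{ij}\le kx_j\text{ for some }j\},
\]
and interpolate multilinearly. This is within $O(1/k)$ of the estimator of Huang (1992), and it is 1-Lipschitz in each coordinate. So is its population counterpart $\ell_n(x)=(n/k)P((n/k)U_1\in A_x)$. We work on $[0,1]^m$, which determines $\ell$ by homogeneity.

Without differentiability, $\sqrt k(\widehat\ell_n-\ell)$ need not converge uniformly, but averages of it do converge; see Einmahl, Krajina and Segers (2012) and B\"ucher, Segers and Volgushev (2014). We use a norm that reflects this. Let $\mu$ be the sum of the Lebesgue measures on $[0,1]^m$ and on its two-dimensional faces through the origin. With $J=[1/4,1/2]$, put
\[
\|f\|=\int|f|\dd\mu+\max_{i\ne j}\,\sup_{t\in J}\int_0^2|f(te_i+tze_j)|\dd z .
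\]
Let $\D$ be the space of Borel functions on $[0,1]^m$ with $\|f\|<\infty$ for which each map $t\mapsto(z\mapsto f(te_i+tze_j))$ is continuous from $J$ to $L^1[0,2]$. By this continuity, $\|f\|=0$ if and only if $f=0$ $\mu$-a.e., and we identify functions accordingly. The space $\D$ is separable. On homogeneous functions, $\|\cdot\|$ is equivalent to the $L^1(\mu)$ norm.

Let $\partial_j\ell\in[0,1]$ denote the right partial derivative, and define
\[
\LL w(x)=w(x)-\sum_{j=1}^m\partial_j\ell(x)\,w(x_je_j).
\]
Since $\partial_j\ell$ is constant along rays, $\LL$ is a bounded operator from $C([0,1]^m)$ to $\D$. Let $V_\Lambda$ be the isonormal Gaussian process on $L^2(\Lambda)$, let $v$ be the continuous version of $x\mapsto V_\Lambda(\one_{A_x})$, and put $B=\LL v$. For $h\in L^2(\Lambda)$ write
\[
b_h(x)=\int_{A_x}h\dd\Lambda,\qquad \Delta_h=\LL b_h .
\]

Under the null hypothesis $\ell=\ell_{\theta_0}$, we assume the following.
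\begin{itemize}
\item[A1.] The map $\theta\mapsto\ell_\theta$ is continuously differentiable from $\Theta$ to $L^1(\mu)$.
\item[A2.] $\sqrt k\,\sup_{x\in[0,2]^m}|\ell_n(x)-\ell_{\theta_0}(x)|\to0$.
\item[A3.] The estimator $\widehat\theta$ satisfies $\sqrt k(\widehat\theta-\theta_0)=O_P(1)$.
\item[A4.] $\ell_{\theta_0}$ is nondegenerate.
\end{itemize}
Assumption A2 holds if $k$ grows slowly enough. Rank-based estimators satisfying A3 are given in Einmahl, Krajina and Segers (2012). To treat local alternatives, we also allow $F$ to depend on $n$ and use a more general form of A2.
\begin{itemize}
\item[A2$'$.] There are nonincreasing maps $q_{nj}:\mathbb R\to[0,\infty]$ and a continuous function $b$ such that the vectors $\widetilde X_i=(q_{nj}(X_{ij}))_{j\le m}$ have a.s.\ positive coordinates and, uniformly on $[0,2]^m$,
\[
\sqrt k\,\bigl[(n/k)P(\widetilde X_1\in A_x)-\ell_{\theta_0}(x)\bigr]\to b(x).
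\]
\end{itemize}
A2 is the case $\widetilde X_i=(n/k)U_i$, $b=0$.

\begin{thm}\label{lin}
Under \textup{A2$'$}, with $\LL$ and $B$ computed from $\ell_{\theta_0}$, we have in $\D$
\[
\eta_n:=\sqrt k(\widehat\ell_n-\ell_{\theta_0})\Rightarrow B+\LL b,
\qquad \sqrt k(\ell_n-\ell_{\theta_0})\to\LL b .
\]
\end{thm}

\subsection{Parametric empirical process}

The derivative $\dot\ell_\theta$ in A1 is an $L^1(\mu)$ limit of homogeneous functions, so it has a homogeneous version. Hence A1 also holds with $\D$ in place of $L^1(\mu)$. Let $\mathbb T_\theta\subset\D$ be the linear span of the $d$ components of $\dot\ell_\theta$. The process to be transformed is
\[
\widehat\eta_n=\sqrt k\,(\widehat\ell_n-\ell_{\widehat\theta}),
\]
and the following is immediate.

\begin{cor}\label{cor}
Under \textup{A1}, \textup{A2$'$} and \textup{A3}, $\widehat\eta_n=\eta_n-\dot\ell_{\theta_0}^\top\sqrt k(\widehat\theta-\theta_0)+o_P(1)$ in $\D$. In particular, $\widehat\eta_n$ is asymptotically tight.
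\end{cor}

\section{Transforming the limit into a standard Wiener process}\label{s3}

Assume A1 and fix $\theta$. All objects in this section are computed from $\ell_\theta$. Fix also Borel functions $g_1,g_2,\dots$ with $|g_p|\le1$ such that the functionals
\[
\Gamma_pf=\int fg_p\dd\mu
\]
separate the points of $L^1(\mu)$. The monomials will do.

Orthogonalizing the $\Gamma_pB$ produces independent standard normal variables. The norms of the corresponding functionals grow at an uncontrolled rate, however, so inserting them in a series for the Wiener process could magnify the bias. We therefore give the $p$th variable a time interval so short that the series becomes summable. The intervals are filled with bridges, which we extract from another part of $B$.

\medskip\noindent\emph{Step 1: an auxiliary Wiener process.}
For a triple $(i,j,a)$ with $i\ne j$ and $a\in\{2^{-3},2^{-4},\dots\}$, put
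\begin{align*}
\bar f(t)&=\int_0^2f(te_i+tze_j)\dd z,\qquad t\in J,\\
Zf(s)&=(2a)^{-1/2}\bigl[\bar f(\tfrac14+as)-\bar f(\tfrac14)-\bar f(\tfrac14+a+as)+\bar f(\tfrac14+a)\bigr],\qquad s\in[0,1].
\end{align*}
The operator $Z:\D\to C[0,1]$ is bounded. If $f$ is homogeneous, then $\bar f$ is linear and $Zf=0$. Below, $\|\cdot\|_{\BV}$ is the supremum norm plus the total variation.

\begin{lem}\label{covlem}
\textup{(i)} There are a number $\sigma\ge0$, a symmetric kernel $K$ on $[0,1]^2$ and functions $\beta_p$ such that, with $\Sigma=\sigma^2I+K$ acting on $L^2[0,1]$,
\[
\cov(ZB(s),ZB(t))=\langle\one_{[0,s]},\Sigma\one_{[0,t]}\rangle,\qquad
\cov(\Gamma_pB,ZB(t))=\int_0^t\beta_p .
\]
Moreover, $\sup_t\|K(\cdot,t)\|_{\BV}\le Ca$ and $\|\beta_p\|_{\BV}\le C$, where $C$ depends only on $m$.

\textup{(ii)} The numbers $\sigma$ and $\cov(\Gamma_pB,\Gamma_qB)$ are continuous in $\theta$. So are $\Sigma$, in operator norm, and $\beta_p$, in $L^2$.

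\textup{(iii)} If $\ell_\theta$ is nondegenerate, then $\Sigma$ is invertible for some triple.
\end{lem}

Enumerate the triples once and for all, and take the first for which the least spectral value of $\Sigma$ is positive. Define
\[
\A f(t)=\int_0^1\bigl(\Sigma^{-1/2}\one_{[0,t]}\bigr)\dd Zf,\qquad
\gamma_p=\Sigma^{-1/2}\beta_p,\qquad
Y_pf=\Gamma_pf-\int_0^1\gamma_p\dd\A f .
\]
We shall see that the integrands have bounded variation, so these are Riemann--Stieltjes integrals, and that $\A B$ is a standard Wiener process independent of the $Y_pB$.

\medskip\noindent\emph{Step 2: innovations.}
Let $D_p=\Gamma_p\dot\ell_\theta\in\mathbb R^d$. We assign $p=1,2,\dots$ successively to one of three sets $\mathsf P,\mathsf Q,\mathsf N$, much as for the recursive residuals of Brown, Durbin and Evans (1975).

If the distance from $D_p$ to the span of $\{D_q:q\in\mathsf P,\ q<p\}$ is positive, put $p$ in $\mathsf P$. Otherwise let $\sum_qc_qD_q$ be the projection of $D_p$ on that span, and set
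\[
\widetilde Y_p=Y_p-\sum_{q\in\mathsf P,\,q<p}c_qY_q,\qquad
Y_p^*=\widetilde Y_p-\sum_{q\in\mathsf Q,\,q<p}\cov(\widetilde Y_pB,\xi_qB)\,\xi_q .
\]
If $s_p^2=\operatorname{Var}(Y_p^*B)$ is positive, put $p$ in $\mathsf Q$ and set $\xi_p=Y_p^*/s_p$. If not, put $p$ in $\mathsf N$ and set $\xi_p=Y_p^*$.

Thus $\mathsf P$ has at most $d$ elements, which are used up in eliminating the parameter. The $\xi_pB$, $p\in\mathsf Q$, are independent standard normal, and $\xi_pB=0$ a.s.\ for $p\in\mathsf N$.

\medskip\noindent\emph{Step 3: the transformation.}
The recursion expresses $\xi_p$ as a linear combination of $Y_1,\dots,Y_p$. Let $M_p$ be the sum of the absolute values of its coefficients, and put
\[
\omega_p=\frac{1}{p^2(1+M_p)},\qquad \Omega^2=\sum_{p\in\mathsf Q}\omega_p^2,\qquad \tau_p=\frac{\omega_p^2}{\Omega^2}.
\]
Partition $[0,1)$ into consecutive intervals $I_p$, $p\in\mathsf Q$, of lengths $\tau_p$. For $y\in C[0,1]$, define
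\[
\mathcal By(t)=(s'-t)\int_s^t\frac{\dd y(r)}{s'-r}\quad\text{if }t\in I_p=[s,s'),\qquad \mathcal By(1)=0 .
\]
On each interval this is the classical map from a Wiener process to a Brownian bridge, the inverse of the simplest innovation transform. Finally, let
\begin{equation}\label{T}
\T_\theta f(t)=\sum_{p\in\mathsf Q}\frac{\operatorname{Leb}(I_p\cap[0,t])}{\sqrt{\tau_p}}\,\xi_pf+\mathcal B\A f(t)+\sum_{p\in\mathsf N}\omega_p\,t^{p+1}\,\xi_pf .
\end{equation}
The last sum vanishes a.s.\ for $f=B$. It records departures from the model in directions where $B$ has no noise.

\begin{thm}\label{trans}
Let \textup{A1} hold and let $\ell_\theta$ be nondegenerate. Then $\mathsf Q$ is infinite, $\T_\theta:\D\to C[0,1]$ is a bounded linear operator, and:

\textup{(i)} $\T_\theta B$ is a standard Wiener process;

\textup{(ii)} $\T_\theta f=0$ for $f\in\mathbb T_\theta$;

\textup{(iii)} if $\T_\theta f=0$, and $f$ is homogeneous or of the form $\Delta_h$, then $f\in\mathbb T_\theta$.
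\end{thm}

\section{Goodness-of-fit testing}\label{s4}

The operator $\T_\theta$ can be discontinuous in $\theta$, because its construction asks whether certain quantities are positive. These are the least spectral values in Step~1, and the distances and variances in Step~2. We therefore modify the decisions.

Let $\T_{\theta,\rho}$ be given by the same formulas, evaluated at $\theta$, except that a quantity now counts as positive only if it is positive throughout the closed ball with center $\theta$ and radius $\rho$. Earlier decisions are held fixed while the parameter ranges over the ball. Put $\T_{\theta,\rho}=0$ if the ball is not contained in $\Theta$, if no triple is accepted, or if $\mathsf Q$ is empty. The test process is
\[
W_n=\T_{\widehat\theta,\,k^{-1/4}}\,\widehat\eta_n .
\]
It depends on the data only through the ranks and $\widehat\theta$. The following is our main result. Here and below, $W$ is a standard Wiener process on $[0,1]$.

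\begin{thm}\label{main}
Under \textup{A1--A4}, $W_n=\T_{\theta_0}\eta_n+o_P(1)$ and
\[
W_n\Rightarrow W\qquad\text{in }C[0,1].
\]
If \textup{A2} is replaced by \textup{A2$'$}, the limit is $W+\T_{\theta_0}\LL b$.
\end{thm}

Thus $\sup_t|W_n(t)|$, $\int_0^1W_n^2$ and all other continuous functionals of $W_n$ have limit laws that are the same for all models and dimensions. The proof also shows that Step~2 may be stopped after $N_n$ indices, for any $N_n\to\infty$.

\subsection{Local alternatives}

Let $F$ satisfy A1--A4. Put $\widetilde X_i=(n/k)U_i$ and $\Lambda_n=(n/k)P(\widetilde X_1\in\cdot)$. Given $h\in L^2(\Lambda)$, take Borel functions $h_n$ with $\sup|h_n|=o(\sqrt k)$ and
\begin{equation}\label{hn}
\inf_{c\in C_c(E)}\Bigl[\|h-c\|_{L^2(\Lambda)}+\limsup_{n\to\infty}\|h_n-c\|_{L^2(\Lambda_n)}\Bigr]=0 .
\end{equation}
Such functions exist: by vague convergence, it suffices to run slowly through a sequence in $C_c(E)$ that tends to $h$. Let $F_n^h$ be the law with density
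\[
1+k^{-1/2}\bigl[h_n(\widetilde X_1)-Eh_n(\widetilde X_1)\bigr]
\]
with respect to $F$. This perturbs the marginals as well as the copula.

We shall see that $\sqrt k(\ell_n-\ell_{\theta_0})\to\Delta_h$ in $\D$ under $F_n^h$. Hence the closed subspace
\[
\mathcal N=\{h\in L^2(\Lambda):\Delta_h\in\mathbb T_{\theta_0}\}
\]
consists of the perturbations for which $\|\ell_n-\ell_{\theta_0+\zeta/\sqrt k}\|=o(k^{-1/2})$ for some $\zeta$. They form the local null hypothesis. Let $\iota(h)$ be the distance from $h$ to $\mathcal N$. Let $\Phi$ be the standard normal d.f., and $z_\alpha=\Phi^{-1}(1-\alpha)$.

\begin{thm}\label{local}
\textup{(i)} Under $F_n^h$, $W_n\Rightarrow W+\int_0^{\cdot}\dot w_h$, where $\|\dot w_h\|_{L^2[0,1]}=\iota(h)$.

\textup{(ii)} Consider any sequence of tests based on $X_1,\dots,X_n$ with asymptotic level at most $\alpha$ under $F_n^{h'}$ for every $h'\in\mathcal N$. Its asymptotic power under $F_n^h$ is at most $\Phi(\iota(h)-z_\alpha)$.

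\textup{(iii)} The tests that reject when $\int\varphi\dd W_n>z_\alpha$, with $\varphi$ of bounded variation and $\int\varphi^2=1$, have this level. The supremum of their limiting powers under $F_n^h$ is $\Phi(\iota(h)-z_\alpha)$.
\end{thm}

So no local power is lost in passing from the data to the ranks and from the ranks to $W_n$. There is no restriction on the support of $h$, and no orthogonality condition.

\subsection{Fixed alternatives}

Now let $\ell$ lie outside the model. No bias condition is needed.

\begin{thm}\label{fixed}
Let \textup{A1} and \textup{(\ref{ell})} hold.

\textup{(i)} Suppose that $k^{1/4}(\widehat\theta-\theta^*)\to0$ in probability, with $\ell_{\theta^*}$ nondegenerate. Then $k^{-1/2}W_n\to\T_{\theta^*}(\ell-\ell_{\theta^*})$ in probability. The limit is nonzero unless $\ell-\ell_{\theta^*}\in\mathbb T_{\theta^*}$. In particular, it is nonzero if the hypothesis is simple, or if $\theta^*$ minimizes $\int(\ell-\ell_\theta)^2\dd\mu$.

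\textup{(ii)} For an arbitrary estimator, adding $k^{-1/4}\|\widehat\eta_n\|$ to a nonnegative test statistic does not change its limit under the null hypothesis or under $F_n^h$. It makes the test consistent against every $\ell$ outside the closure of the model.
\end{thm}

The device in (ii) is the power enhancement of Fan, Liao and Yao (2015).

\section{Range of validity}\label{s5}

Assumption A1 holds if $\ell_\theta(x)$ is continuously differentiable in $\theta$, with derivative bounded uniformly in $x\in[0,1]^m$ and locally uniformly in $\theta$. This covers the logistic family and the mixtures $\psi R_0$ used by CEKL. By dominated convergence, A1 also holds for the max-linear models
\begin{equation}\label{ml}
\ell(x)=\sum_{r=1}^q\max_{j\le m}c_{jr}x_j,\qquad \sum_{r=1}^qc_{jr}=1,
\end{equation}
when each loading $c_{jr}$ is either identically zero or a positive $C^1$ function of $\theta$. These models have no density.

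Note that A1 and A2 are conditions on a closed cube, as is natural for a result on the whole domain. They take the place of the differentiability in $\theta$ in B2 of CEKL, and of their B3, but are not formally implied by those.

\begin{rem}
For $m=2$, the density $r$ of $R$ is homogeneous of order $-1$. The marginal score functions $q_1,\dots,q_6$ of CEKL, formed with extreme value indices $\gamma_1,\gamma_2$, therefore satisfy
\[
-(q_2+\gamma_1q_1)-(q_5+\gamma_2q_4)=2+x\,\partial_x\log r+y\,\partial_y\log r=1 .
\]
Hence their transformation annihilates all multiples of $R$. In testing $R=R_0$, the difference $(\psi-1)R_0$ produces no drift. For the family $\{\psi R_0\}$, whose score is constant, the information matrices formed from all seven scores are singular. Theorem~\ref{fixed}(i) covers the first situation and Theorem~\ref{main} the second.
\end{rem}

The next result shows that A4 describes the whole range in which a theorem of this kind can hold.

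\begin{prop}\label{degen}
For every degenerate $\ell$ there is a d.f.\ $F$ satisfying \textup{A2} such that, with probability tending to one, $\widehat\ell_n$ coincides on $[0,1]^m$ with a nonrandom function. Hence no statistic computed from this restriction of $\widehat\ell_n$ has a nondegenerate limit law.
\end{prop}

One might also ask for a multiparameter Wiener process as the limit, as in CEKL.

\begin{prop}\label{sheet}
Let $\ell$ be of the form \textup{(\ref{ml})} and let $r\ge2$. No bounded linear operator from $\D$ to $C([0,1]^r)$ maps $B$ to a standard $r$-parameter Wiener process.
\end{prop}

\begin{rem}
Such a limit is available at the price of a truncation. Let $(\varphi_l)$ be the Haar basis of $L^2[0,1]$ and $(H_l)$ the tensor Haar basis of $L^2([0,1]^r)$, and consider
\[
x\mapsto\sum_{l\le N_n}\Bigl(\int\varphi_l\dd W_n\Bigr)\int_{[0,x]}H_l .
\]
For fixed $N_n=N$, Theorem~\ref{main} gives convergence to a partial sum of the L\'evy--Ciesielski series of the $r$-parameter Wiener process. That series converges uniformly a.s., and it is a finite sum at dyadic points. Under A1--A4 we thus obtain the standard $r$-parameter Wiener limit on every dyadic grid for any $N_n\to\infty$, and in $C([0,1]^r)$ if $N_n\to\infty$ slowly enough.
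\end{rem}

\section{Proofs}\label{s6}

Call $x$ \emph{regular} if $\ell$, as a function of the coordinates in which $x$ is nonzero, is differentiable at $x$. The regular points form a cone. By convexity, this cone contains $\mu$-almost every $x$, and it contains $e_i+ze_j$ for almost every $z$.

If $\Gamma$ is a bounded linear functional on $\D$, then $\Gamma\LL$ is given by a signed measure $\nu$ on $[0,1]^m$. By Fubini's theorem, $\psi=\int\one_{A_x}\,\nu(\mathrm dx)$ satisfies
\begin{equation}\label{infl}
\Gamma B=V_\Lambda(\psi),\qquad \Gamma\Delta_h=\langle\psi,h\rangle_{L^2(\Lambda)} .
\end{equation}
We call $\psi$ the \emph{influence function} of $\Gamma$. For the averages $\Gamma_pf$ and $\bar f(t)$, it is the corresponding average of
\begin{equation}\label{psix}
\psi_x(u)=\one_{A_x}(u)-\sum_j\partial_j\ell(x)\one\{u_j\le x_j\}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{lin}]
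Write $\ell=\ell_{\theta_0}$ and $T_n(y)=k^{-1}\sum_i\one\{\widetilde X_i\in A_y\}$. Since $q_{nj}$ is nonincreasing, the indices $i$ with $\widetilde X_{ij}\le y_j$ are exactly those with $r_{ij}\le kT_n(y_je_j)$. Therefore, almost surely,
\begin{equation}\label{id}
\widehat\ell_n\bigl(T_n(y_1e_1),\dots,T_n(y_me_m)\bigr)=T_n(y).
\end{equation}
By continuity of the marginals, the same identity holds for $(\ell_n,ET_n)$ in place of $(\widehat\ell_n,T_n)$.

The sets $A_y$ form a VC class, the summands of $\sqrt k\,T_n$ are bounded by $k^{-1/2}$, and $ET_n\to\ell$ uniformly on $[0,2]^m$. The covariances of $\sqrt k\,T_n$ thus converge uniformly to the continuous function $\Lambda(A_x\cap A_y)$. The uniform central limit theorem for triangular arrays [van der Vaart and Wellner (1996), Theorem 2.11.1] and A2$'$ give $\sqrt k(T_n-\ell)\Rightarrow w:=v+b$ in the supremum norm on $[0,2]^m$. By the almost sure representation theorem [ibid., Theorem 1.10.4], we may assume that the convergence is almost sure. Note that $w$ is continuous and $w(0)=0$.

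For $x\in[0,1]^m$, put $y_j=(x_j-k^{-1/2}w(x_je_j))_+$. The positive part is active only if $x_j=O(k^{-1/2})$, and then $w(x_je_j)=o(1)$. So, uniformly in $x$,
\[
y_j=x_j-k^{-1/2}w(x_je_j)+o(k^{-1/2}),\qquad T_n(y_je_j)=x_j+o(k^{-1/2}).
\]
Also $y_j=0$ if $x_j=0$. By (\ref{id}) and the Lipschitz property of $\widehat\ell_n$,
\[
\eta_n(x)=w(x)+\sqrt k\,[\ell(y)-\ell(x)]+o(1)
\]
uniformly in $x$. The middle term is uniformly bounded, and at regular $x$ it converges to $-\sum_j\partial_j\ell(x)w(x_je_j)$. By homogeneity, this convergence is uniform over $x=t(e_i+ze_j)$, $t\in J$, whenever $e_i+ze_j$ is regular. Dominated convergence gives $\|\eta_n-\LL w\|\to0$.

The same argument, applied to $(\ell_n,ET_n)$ with $w=b$, proves the second claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{covlem}]
Take $(i,j)=(1,2)$. Let $R(x,y)=\Lambda(u_1\le x,u_2\le y)$, with right partial derivatives $R_{(1)}$ and $R_{(2)}$. By homogeneity, the restriction of $\Lambda$ to $\{u_1<\infty\}$ is the image of $\mathrm ds\otimes P_S$ under $(s,S)\mapsto sS$, for a random vector $S$ in $(0,\infty]^m$ with $S_1=1$. Hence $R_{(1)}(1,z)=P(S_2\le z)$ for almost every $z$. By concavity, $R_{(2)}(1,\cdot)$ is monotone with values in $[0,1]$.

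(i) At $x=te_1+tze_2$, formula (\ref{psix}) reads, $\Lambda$-a.e.,
\[
\psi_x(u)=R_{(1)}(1,z)\one\{u_1\le t\}+R_{(2)}(1,z)\one\{u_2\le tz\}-\one\{u_1\le t,\ u_2\le tz\}.
\]
Let $G(z)=(2-z)_+$. Integrating over $z\in[0,2]$, we find the influence function of $\bar f(t)$:
\[
\Psi_t(u)=\one\{u_1\le t\}\,[EG(S_2)-G(u_2/t)]+\int_{2\wedge(u_2/t)}^2R_{(2)}(1,z)\dd z .
\]
As a function of $t$, it jumps at $t=u_1$ and is otherwise absolutely continuous. Thus
\begin{equation}\label{dec}
\Psi_t(u)-\Psi_{1/4}(u)=\one\{\tfrac14<u_1\le t\}\,\epsilon(u)+\int_{1/4}^t\phi_s(u)\dd s,
\end{equation}
where
\begin{align*}
\epsilon(u)&=EG(S_2)-G(u_2/u_1),\\
\phi_s(u)&=u_2s^{-2}\,\one\{u_2<2s\}\,[R_{(2)}(1,u_2/s)-\one\{u_1\le s\}].
\end{align*}
Put $\sigma^2=E\epsilon(S)^2=\operatorname{Var}G(S_2)$. By (\ref{dec}), the increments of $\bar B$ have covariance operator $\sigma^2I+\kappa$ on $L^2(J)$, with kernel
\[
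\kappa(s,t)=E[\epsilon(S)\phi_t(sS)]+E[\epsilon(S)\phi_s(tS)]+\int\phi_s\phi_t\dd\Lambda .
\]
Likewise, if $\psi$ is the influence function of $\Gamma_p$, then $t\mapsto\cov(\Gamma_pB,\bar B(t))$ has density
\[
\bar\beta_p(s)=E[\epsilon(S)\psi(sS)]+\int\psi\phi_s\dd\Lambda .
\]

Each of the functions $s\mapsto\phi_s(u)$ and $s\mapsto\phi_t(sS)$ on $J$ is either zero or a difference of two products of uniformly bounded monotone factors. Their BV norms are therefore bounded by an absolute constant. All $\phi_s$ vanish outside $\{u_2<1\}$, a set of $\Lambda$-measure one. Further, $s\mapsto\psi_x(sS)$ is a combination of $m+1$ monotone indicators with coefficients in $[-1,1]$. It follows that $\|\kappa(\cdot,t)\|_{\BV}$ and $\|\bar\beta_p\|_{\BV}$ are bounded by a constant depending only on $m$.

Define an isometry $\mathcal E:L^2[0,1]\to L^2(J)$ by
\[
\mathcal E\varphi(\tfrac14+as)=-\mathcal E\varphi(\tfrac14+a+as)=(2a)^{-1/2}\varphi(s),
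\]
and $\mathcal E\varphi=0$ elsewhere. Then $Zf(s)=\int\mathcal E\one_{[0,s]}\dd\bar f$. So $\Sigma=\sigma^2I+\mathcal E^*\kappa\mathcal E$ and $\beta_p=\mathcal E^*\bar\beta_p$. The kernel of $\mathcal E^*\kappa\mathcal E$ is $a/2$ times a signed sum of four values of $\kappa$, and (i) follows.

(ii) Let $\theta_n\to\theta$. By A1, the Lipschitz property and homogeneity, $\ell_{\theta_n}\to\ell_\theta$ locally uniformly. By convexity, $\partial_j\ell_{\theta_n}(x)\to\partial_j\ell_\theta(x)$ if $x$ is regular for $\ell_\theta$ and $x_j>0$. Since
\[
\Lambda(A_x\cap A_y)=\ell(x)+\ell(y)-\ell(x\vee y),
\]
the inner products $\langle\psi_x,\psi_y\rangle$ converge boundedly at pairs of regular points. Hence all covariances among the $\Gamma_pB$ and the $\bar B(t)$ converge. So does $\sigma^2$, because $P(S_2\le z)$ converges for almost every $z$.

Consequently, the integrals of $K$ over rectangles and of $\beta_p$ over intervals converge. The bounds in (i) and the symmetry of $K$ make both families relatively compact in $L^2$, by the Kolmogorov--Riesz criterion. So they converge in $L^2$, which proves (ii).

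(iii) Suppose that $0<\chi_{12}<1$. After interchanging the two coordinates if necessary, $\Lambda(u_2\le u_1\le1)>0$, that is, $P(S_2\le1)>0$. If $\sigma=0$, then $S_2$ is a.s.\ equal to a constant in $(0,1]$, since $G$ is strictly decreasing on $[0,2]$. This would give $\chi_{12}=1$. Hence $\sigma>0$, and $\Sigma$ is invertible as soon as $Ca<\sigma^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{trans}]
\emph{The auxiliary process.} The operator $K$ is compact, so $\sigma^2$ is at least the least spectral value $\lambda>0$ of $\Sigma$. By the functional calculus,
\begin{equation}\label{root}
\Sigma^{-1/2}=\sigma^{-1}I-K\bigl[\sigma\Sigma^{1/2}(\sigma I+\Sigma^{1/2})\bigr]^{-1}.
\end{equation}
By Lemma~\ref{covlem}(i), $K$ maps $L^2$ boundedly into BV. So $\Sigma^{-1/2}$ is bounded on BV, with a bound depending only on $\lambda$ and $m$.

Integration by parts now gives $\|\A f\|_\infty\le C\|Zf\|_\infty$. If $Zf$ is replaced by a $C^1$ function $z$, the integral defining $\A f(t)$ equals $\int_0^t\Sigma^{-1/2}z'$. Approximating $Zf$ uniformly by such functions shows that $\A f$ is continuous. In the same way, $|Y_pf|\le C\|f\|$ uniformly in $p$, whence
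\begin{equation}\label{dom}
|\omega_p\,\xi_pf|\le Cp^{-2}\|f\|,\qquad \omega_p\le p^{-2}.
\end{equation}

For $\varphi,\varphi'$ of bounded variation, integration by parts and Fubini's theorem give
\[
\cov\Bigl(\int\varphi\dd ZB,\int\varphi'\dd ZB\Bigr)=\langle\varphi,\Sigma\varphi'\rangle,\qquad
\cov\Bigl(\Gamma_pB,\int\varphi\dd ZB\Bigr)=\langle\beta_p,\varphi\rangle .
\]
Hence $\A B$ is a standard Wiener process and $\cov(\Gamma_pB,\A B(t))=\int_0^t\gamma_p$. So $Y_pB$ is the residual of $\Gamma_pB$ after projection on the closed linear span of $\A B$. It is independent of $\A B$, and
\begin{equation}\label{covY}
\cov(Y_pB,Y_qB)=\cov(\Gamma_pB,\Gamma_qB)-\langle\gamma_p,\gamma_q\rangle .
\end{equation}

\emph{The set $\mathsf Q$ is infinite.} If $h$ is orthogonal to the influence functions of all $\Gamma_p$, then $\Delta_h=0$ by (\ref{infl}), so $h$ is orthogonal to every influence function. Thus the closed span $\mathcal G$ of the $\Gamma_pB$ contains all Wiener-type integrals $\int\varphi\dd\bar B$, $\varphi\in L^2(J)$.

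The map $\varphi\mapsto\int\varphi\dd\bar B$ has a finite-dimensional kernel, since $\sigma>0$ and $\kappa$ is compact. The closed span of $\A B$ is the image of $\mathcal EL^2[0,1]$, a subspace of infinite codimension in $L^2(J)$. So this span has infinite codimension in $\mathcal G$, and the $Y_pB$ span an infinite-dimensional space. Each $Y_pB$ is a linear combination of the $Y_qB$, $q\in\mathsf P$, and the $\xi_qB$, $q\in\mathsf Q$. As $\mathsf P$ is finite, $\mathsf Q$ is infinite.

\emph{Boundedness.} By (\ref{dom}), both series in (\ref{T}) converge uniformly and define bounded operators. On $I_p=[s,s')$, with $y_0=y-y(s)$,
\[
\mathcal By(t)=y_0(t)-(s'-t)\int_s^t\frac{y_0(r)}{(s'-r)^2}\dd r .
\]
The weight $(s'-t)(s'-r)^{-2}$ has mass at most one. As $t\uparrow s'$, its mass tends to one and concentrates at $s'$. So $\mathcal By$ tends to zero at both ends of $I_p$, and it is bounded there by twice the oscillation of $y$ on $I_p$. Hence $\mathcal By\in C[0,1]$ and $\|\mathcal By\|_\infty\le4\|y\|_\infty$.

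(i) For $f=B$ the last sum in (\ref{T}) vanishes. The first sum interpolates linearly a random walk with independent $N(0,\tau_p)$ steps. The term $\mathcal B\A B$ adds independent Brownian bridges on the $I_p$, independent of the steps. The result is a standard Wiener process.

(ii) If $f=\dot\ell_\theta^\top\zeta$, then $f$ is homogeneous, so $\A f=0$ and $Y_pf=D_p^\top\zeta$. Hence $\widetilde Y_pf=0$, and then $\xi_pf=0$, for all $p\notin\mathsf P$.

(iii) We first show that in both cases
\begin{equation}\label{zero}
\A f=0\quad\text{and}\quad \xi_pf=0\ \text{ for all }p\notin\mathsf P .
\end{equation}
If $f$ is homogeneous, then $\A f=0$. On the first interval $I_p$, the first sum in (\ref{T}) is linear in $t$, and the last is a power series without constant or linear term. So the power series vanishes identically. Then the first sum vanishes too, and (\ref{zero}) follows.

Next let $f=\Delta_h$. By (\ref{infl}), $V_\Lambda(h)$ is uncorrelated with the process $\T_\theta B$. The closed linear span of this process contains the $\xi_pB$, $p\in\mathsf Q$, and the bridges. It also contains $\A B$, because on $[s,s')$
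\[
\mathrm dy=\mathrm d\mathcal By+(s'-t)^{-1}\mathcal By\dd t .
\]
For $p\in\mathsf N$, the influence function of $\xi_p$ is zero. So (\ref{infl}) gives (\ref{zero}).

From (\ref{zero}) we get $Y_pf=\Gamma_pf$ for all $p$, and $\widetilde Y_pf=0$ for $p\notin\mathsf P$. The $D_q$, $q\in\mathsf P$, are linearly independent, so there is a $\zeta$ with $\Gamma_qf=D_q^\top\zeta$ for $q\in\mathsf P$. For $p\notin\mathsf P$ we then have $\Gamma_pf=\sum_qc_q\Gamma_qf=D_p^\top\zeta$. Since the $\Gamma_p$ separate points, $f=\dot\ell_\theta^\top\zeta$.
\end{proof}

The proof of the main theorem rests on the following stability property.

\begin{prop}\label{stab}
Assume \textup{A1} and \textup{A4}. Let $|\theta_n-\theta_0|\le\rho_n\to0$ and write $\T_n=\T_{\theta_n,\rho_n}$. Then $\limsup_n\|\T_n\|<\infty$, and $\T_nf\to\T_{\theta_0}f$ in $C[0,1]$ for every $f\in\D$.
\end{prop}

\begin{proof}
Consider a quantity that is continuous near $\theta_0$. If it is positive at $\theta_0$, it is eventually positive on the whole ball. If it is zero at $\theta_0$, it never counts as positive, because the ball contains $\theta_0$. So the decision about it is eventually the same as at $\theta_0$.

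By Lemma~\ref{covlem}(ii), this applies to the least spectral values. For large $n$, the selected triple is therefore the one selected at $\theta_0$. Moreover, $\Sigma_n^{-1/2}\to\Sigma^{-1/2}$ in operator norm on $L^2$. By (\ref{root}), the operators $\A_n$ and the functionals $Y_{p,n}$ are bounded uniformly in $p$ and large $n$.

For $z\in C^1$ we have $\int_0^t\Sigma_n^{-1/2}z'\to\int_0^t\Sigma^{-1/2}z'$ uniformly in $t$. Approximating $Zf$ by such functions gives $\A_nf\to\A f$ uniformly. The $\gamma_{p,n}$ converge in $L^2$ and are bounded in BV, so the same approximation gives $Y_{p,n}f\to Y_pf$.

By A1 and (\ref{covY}), the $D_p$ and the covariances of the $Y_pB$ are continuous near $\theta_0$. We now use induction on $p$. With the earlier decisions fixed, the distance, the variance and the coefficients in Step~2 are continuous near $\theta_0$. So each fixed $p$ is eventually assigned to the same set as at $\theta_0$. For $p\notin\mathsf P$, it follows that $\omega_{p,n}\to\omega_p$ and $\xi_{p,n}f\to\xi_pf$.

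The bounds (\ref{dom}) hold uniformly in large $n$. By dominated convergence, $\Omega_n\to\Omega>0$, the endpoints of each $I_{p,n}$ converge, and both series in (\ref{T}) converge uniformly to their counterparts at $\theta_0$. These bounds also give $\limsup_n\|\T_n\|<\infty$.

It remains to treat the bridges. Since $\|\mathcal B_n\|\le4$, it suffices to show that $\mathcal B_ny\to\mathcal By$ for $y=\A f$. Rescale $I_{p,n}$ to $[0,1)$. The bridge map then becomes a fixed bounded operator on $C[0,1]$, whose values vanish at $0$ and $1$. So each fixed bridge, extended by zero, converges uniformly. The intervals with $p>p_0$ have length at most $p_0^{-4}\Omega_n^{-2}$. By the oscillation bound and the uniform continuity of $y$, their bridges are uniformly small when $p_0$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{stab}, as $\rho\downarrow0$ the operators $\T_{\theta,\rho}$ with $|\theta-\theta_0|\le\rho$ remain bounded and converge to $\T_{\theta_0}$ uniformly on compact subsets of $\D$. By A3, $|\widehat\theta-\theta_0|\le k^{-1/4}$ with probability tending to one. Since $\widehat\eta_n$ is asymptotically tight, we obtain
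\[
W_n=\T_{\theta_0}\widehat\eta_n+o_P(1)=\T_{\theta_0}\eta_n+o_P(1).
\]
The second equality follows from Corollary~\ref{cor} and Theorem~\ref{trans}(ii). Now apply Theorems~\ref{lin} and~\ref{trans}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
If $(h_n)$ and $(h_n')$ satisfy (\ref{hn}) for $h$ and $h'$, then
\[
\int h_nh_n'\dd\Lambda_n\to\langle h,h'\rangle,\qquad
\sqrt{n/k}\,Eh_n(\widetilde X_1)\to0,\qquad
\sup_{x\in[0,2]^m}\Bigl|\int_{A_x}h_n\dd\Lambda_n-b_h(x)\Bigr|\to0 .
\]
For fixed functions in $C_c(E)$ this follows from vague convergence. The uniformity in $x$ comes from monotonicity, applied to the positive and negative parts, and the continuity of the limit. The general case follows from (\ref{hn}) and the Cauchy--Schwarz inequality.

Thus A2$'$ holds under $F_n^h$ with $b=b_h$. Since $\sup|h_n|=o(\sqrt k)$, a Taylor expansion and the Lindeberg theorem show that, under $F$, the log likelihood ratio of the sample converges to
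\begin{equation}\label{lan}
V_\Lambda(h)-\tfrac12\|h\|_{L^2(\Lambda)}^2,
\end{equation}
jointly for finitely many $h$. In particular the sequences are contiguous, so A3 persists under $F_n^h$. Theorem~\ref{main} gives $W_n\Rightarrow W+\T_{\theta_0}\Delta_h$.

(i) Let $\psi^t$ be the influence function of $f\mapsto\T_{\theta_0}f(t)$. Since $\langle\psi^s,\psi^t\rangle=s\wedge t$, the map $\one_{[0,t]}\mapsto\psi^t$ extends to an isometry $\mathcal U$ from $L^2[0,1]$ onto the closed span $\mathcal H$ of the $\psi^t$. By (\ref{infl}),
\[
\T_{\theta_0}\Delta_h(t)=\langle\psi^t,h\rangle=\int_0^t\mathcal U^*h .
\]
Theorem~\ref{trans}(ii) and (iii) show that $\mathcal H^\perp=\mathcal N$. Hence $\dot w_h=\mathcal U^*h$ has norm $\iota(h)$.

(ii) Let $h'$ be the projection of $h$ on $\mathcal N$. By (\ref{lan}) and Le Cam's third lemma, the log likelihood ratio of $F_n^h$ to $F_n^{h'}$ is, under the latter, asymptotically $N(-\iota(h)^2/2,\iota(h)^2)$. The bound follows from the Neyman--Pearson lemma.

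(iii) By (i), $\int\varphi\dd W_n$ is asymptotically $N(\langle\varphi,\dot w_h\rangle,1)$, and $\dot w_h=0$ for $h\in\mathcal N$. Functions of bounded variation are dense in $L^2[0,1]$, so the supremum of $\langle\varphi,\dot w_h\rangle$ is $\iota(h)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fixed}]
Take $\widetilde X_i=(n/k)U_i$. Chebyshev's inequality and monotonicity give $T_n\to\ell$ uniformly on $[0,1]^m$, in probability. By (\ref{id}) and the Lipschitz property, the same holds for $\widehat\ell_n$.

(i) We have $k^{-1/2}\widehat\eta_n\to\ell-\ell_{\theta^*}$ in $\D$, in probability. The convergence of $k^{-1/2}W_n$ follows from Proposition~\ref{stab}, applied at $\theta^*$. Since $\ell-\ell_{\theta^*}$ is homogeneous, Theorem~\ref{trans}(iii) determines when the limit vanishes.

For a simple hypothesis, $\mathbb T_{\theta^*}=\{0\}$. At a minimizer, $\int(\ell-\ell_{\theta^*})\dot\ell_{\theta^*}\dd\mu=0$, so $\ell-\ell_{\theta^*}\in\mathbb T_{\theta^*}$ would force $\int(\ell-\ell_{\theta^*})^2\dd\mu=0$.

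(ii) Under the null hypothesis and under $F_n^h$, $\|\widehat\eta_n\|=O_P(1)$. Under the alternative,
\[
k^{-1/4}\|\widehat\eta_n\|\ge k^{1/4}\bigl[\inf_\theta\|\ell-\ell_\theta\|-o_P(1)\bigr]\to\infty .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{degen}]
By homogeneity, $\chi_{ij}=1$ means that $u_i=u_j$ $\Lambda$-a.e., and $\chi_{ij}=0$ means that $u_i\vee u_j=\infty$ $\Lambda$-a.e. So for degenerate $\ell$ the coordinates split into classes $C_1,\dots,C_q$ with $\ell(x)=\sum_{r\le q}\max_{j\in C_r}x_j$.

Let $U$ be uniform on $(0,1)$. For $j\in C_r$, let the $j$th coordinate of an observation be minus the fractional part of $U+r/q$. Then $\ell_n=\ell$ on $[0,2]^m$ as soon as $2k/n<1/q$. Coordinates in the same class have the same ranks. With probability tending to one, the sets of the $k$ largest observations are disjoint for different classes. On that event, $\widehat\ell_n=\ell$ at all grid points of $[0,1]^m$.
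\end{proof}

\begin{proof}[Proof of Proposition~\ref{sheet}]
Comparing covariances, we may take
\[
v(x)=\sum_{l=1}^qW^{(l)}\bigl(\max_jc_{jl}x_j\bigr),
\]
with independent standard Wiener processes $W^{(l)}$ on $[0,1]$. Thus $\|B\|\le C\max_l\|W^{(l)}\|_\infty$.

Suppose that a bounded operator as in the statement exists. Setting $r-2$ time parameters equal to one, we obtain a standard two-parameter Wiener process $W'$ with $\|W'\|_\infty\le C'\max_l\|W^{(l)}\|_\infty$. The classical small ball estimate for the $W^{(l)}$ then gives
\[
-\log P(\|W'\|_\infty\le\varepsilon)=O(\varepsilon^{-2}),\qquad \varepsilon\downarrow0 .
\]
But Talagrand (1994) proved that the left-hand side is of exact order $\varepsilon^{-2}\log^3(1/\varepsilon)$, a contradiction.
\end{proof}

\begin{thebibliography}{99}
\bibitem{} Brown, R. L., Durbin, J. and Evans, J. M. (1975). Techniques for testing the constancy of regression relationships over time. \emph{J. Roy. Statist. Soc. Ser. B} \textbf{37} 149--192.
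\bibitem{} B\"ucher, A. and Dette, H. (2013). Multiplier bootstrap of tail copulas with applications. \emph{Bernoulli} \textbf{19} 1655--1687.
\bibitem{} B\"ucher, A., Segers, J. and Volgushev, S. (2014). When uniform weak convergence fails: Empirical processes for dependence functions and residuals via epi- and hypographs. \emph{Ann. Statist.} \textbf{42} 1598--1634.
\bibitem{} Can, S. U., Einmahl, J. H. J., Khmaladze, E. V. and Laeven, R. J. A. (2015). Asymptotically distribution-free goodness-of-fit testing for tail copulas. \emph{Ann. Statist.} \textbf{43} 878--902.
\bibitem{} Can, S. U., Einmahl, J. H. J. and Laeven, R. J. A. (2020). Goodness-of-fit testing for copulas: A distribution-free approach. \emph{Bernoulli} \textbf{26} 3163--3190.
\bibitem{} Can, S. U., Einmahl, J. H. J. and Laeven, R. J. A. (2024). Two-sample testing for tail copulas with an application to equity indices. \emph{J. Bus. Econom. Statist.} \textbf{42} 147--159.
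\bibitem{} de Haan, L. and Ferreira, A. (2006). \emph{Extreme Value Theory: An Introduction}. Springer, New York.
\bibitem{} de Haan, L., Neves, C. and Peng, L. (2008). Parametric tail copula estimation and model testing. \emph{J. Multivariate Anal.} \textbf{99} 1260--1275.
\bibitem{} Einmahl, J. H. J., Kiriliouk, A. and Segers, J. (2018). A continuous updating weighted least squares estimator of tail dependence in high dimensions. \emph{Extremes} \textbf{21} 205--233.
\bibitem{} Einmahl, J. H. J., Krajina, A. and Segers, J. (2012). An M-estimator for tail dependence in arbitrary dimensions. \emph{Ann. Statist.} \textbf{40} 1764--1793.
\bibitem{} Fan, J., Liao, Y. and Yao, J. (2015). Power enhancement in high-dimensional cross-sectional tests. \emph{Econometrica} \textbf{83} 1497--1541.
\bibitem{} Huang, X. (1992). Statistics of bivariate extreme values. Ph.D. thesis, Erasmus Univ. Rotterdam.
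\bibitem{} Khmaladze, E. V. (1981). Martingale approach in the theory of goodness-of-fit tests. \emph{Theory Probab. Appl.} \textbf{26} 240--257.
\bibitem{} Khmaladze, E. V. (1993). Goodness of fit problem and scanning innovation martingales. \emph{Ann. Statist.} \textbf{21} 798--829.
\bibitem{} Lhaut, S. and Segers, J. (2024). Testing parametric models for the angular measure for bivariate extremes. arXiv:2411.12673.
\bibitem{} Talagrand, M. (1994). The small ball problem for the Brownian sheet. \emph{Ann. Probab.} \textbf{22} 1331--1354.
\bibitem{} van der Vaart, A. W. and Wellner, J. A. (1996). \emph{Weak Convergence and Empirical Processes}. Springer, New York.
\end{thebibliography}

\end{document}
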